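# Determinant Solutions and Truncation of Discretized Affine Toda Field Equations, Including the Exceptional Types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tsuboi solved the discretized affine Toda field equations of classical type by determinants and Pfaffians, and left seven exceptional types open. We show that in every affine type a fixed power of $T^{(a)}_m(u)$ is a determinant of order $O(m)$. Its entries are explicit polynomials of bounded degree in the initial values, with no constant term. For $D_4^{(3)}$, as for the classical types, $T^{(a)}_m(u)$ itself is such a determinant or Pfaffian. For the other six exceptional types we prove that this is impossible. We also prove that periodic initial values make the solution vanish for large $m$. For constant initial values we find the exact level at which this happens; in untwisted types it is the dual Coxeter number. The last nonzero functions are powers of one polynomial, which splits into factors as a circulant determinant does.

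## 1. Introduction

The T-system [2] is a set of bilinear relations for functions $T^{(a)}_m(u)$, attached to a Cartan matrix of finite type. In classical types it is solved by determinants and Pfaffians [3]. Tsuboi [1] studied the same relations for an affine Cartan matrix, where they discretize the affine Toda field equation. For the classical affine types he obtained solutions with two properties:

1. $T^{(a)}_m(u)$ is a polynomial in the initial values $T_1^{(b)}(v)$.
2. It is a determinant or Pfaffian of order linear in $m$, whose entries have bounded degree and no constant term.

The types $G_2^{(1)}$, $F_4^{(1)}$, $E_6^{(1)}$, $E_7^{(1)}$, $E_8^{(1)}$, $E_6^{(2)}$, $D_4^{(3)}$ were listed in [1] as unsolved.

The first property is now well understood. For tamely laced Cartan matrices the equation holds among Kirillov–Reshetikhin modules of quantum affinizations [4, 5], and polynomiality also has a cluster algebra explanation [6]. Generalized minors of Kac–Moody groups satisfy relations of the same form [7, 8, 9]. Recently Bi [10] wrote the interval $F$-polynomials of any positive braid word as such minors. A generalized minor of an affine Kac–Moody group, however, is a matrix element in an infinite-dimensional module, and these results do not give the second property. This leaves the following question.

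*Which affine types have solutions with the second property, and what replaces it in the others?*

We answer both parts. The second property holds exactly for the classical types and $D_4^{(3)}$ (Corollary 4.3). In every type it holds for a fixed power of $T^{(a)}_m(u)$ (Theorem 4.1).

We also extend to all affine types a remark of [1], that the $A_r^{(1)}$ solution terminates when the initial values are constant (Theorem 4.4). In type $A$ this follows from the coincidence of two rows of a determinant, and it is akin to Glick's Devron property [16]. We know of no earlier statement of it for the exceptional types.

Several tools are borrowed. Our unfolding of the diagram is the affine analogue of the Q-data of Fujita and Oh [11], and Lemma 4.5 is a form of the known minor formulas. Powers of tau functions governed by the Dynkin index are familiar from the wedge representation [12], and from infinite Toeplitz determinants and Pfaffians [13, 14]. Obstructing a determinantal expression by its singular locus is an idea of von zur Gathen [15]. Twisted Coxeter elements of affine groups were studied by Mohrdieck [17]. Our contributions are the finite formulas with entries of bounded degree, the obstruction in the exceptional types, and the truncation theorem.

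Section 2 gives the equations and Section 3 the notation. The results are stated in Section 4 and proved in Section 5. Section 6 contains a summary.

## 2. Functional Equations

Let $C=(C_{ab})_{0\le a,b\le r}$ be a Cartan matrix of affine type $X$, with nodes numbered as in [1]. Define $d_a=1/t_a$ by $d_aC_{ab}=d_bC_{ba}$ and $\max d_a=1$. The marks $n_a$ and dual marks $n_a^\vee$ are the primitive positive solutions of
$$\sum_bC_{ab}n_b=0,\qquad \sum_bn_b^\vee C_{ba}=0 .$$
The type $A_r^{(1)}$ is completely covered by [1] (see Remark 2), so we exclude it. The Dynkin diagram is then a tree. For adjacent nodes $a\sim b$ put $d_{ab}=\min(d_a,d_b)$.

A *string of type $a$* is a finite arithmetic progression with step $2d_a$. We attach $T^{(a)}_m(u)$ to the string with $m$ terms and centre $u$, and set $T_0^{(a)}=1$. The equation is
$$T^{(a)}_m(u-d_a)\,T^{(a)}_m(u+d_a)=T^{(a)}_{m+1}(u)\,T^{(a)}_{m-1}(u)+\prod_{b\sim a}S^{(ab)}_m(u),\qquad m\ge1. \tag{2.1}$$
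To form $S^{(ab)}_m(u)$, take the points between $u-md_a$ and $u+md_a$ that differ from these endpoints by odd multiples of $d_{ab}$. Their residue classes modulo $2d_b$ are strings of type $b$, and $S^{(ab)}_m(u)$ is the product of the attached functions.

For example, $d_a=3d_b$ gives $S^{(ab)}_m(u)=T^{(b)}_{3m}(u)$, and $d_b=2d_a$ gives $S^{(ab)}_{2k+1}(u)=T^{(b)}_k(u)T^{(b)}_{k+1}(u)$. This rule reproduces the equations in Section 2 and the Appendix of [1]. It also covers $A_2^{(2)}$.

We treat the $T_1^{(a)}(u)$ as independent variables. The solution is polynomial in them (Lemma 4.5), so it can be evaluated at any initial values.

Put $p=2\min d_a$ and fix a node with $2d_a=p$. Let $\epsilon_a$ be the sum of the $d_{bc}$ along the path from that node to $a$. For a fixed $u_*\in\mathbf C$, call $(a,u)$ a *site*, of type $a$ and time $u$, if $u\in u_*+\epsilon_a+p\mathbf Z$. Equation (2.1) closes on strings of sites.

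Define the *unfolded diagram* $\Gamma$ as follows. Its nodes are the classes $(a,u \bmod 2d_a)$ of sites. The classes of $(a,u)$ and $(b,v)$ are joined if $a\sim b$ and $u-v$ is an odd multiple of $d_{ab}$. The definition gives three facts.

- **(U1)** A node of type $a$ has $-C_{ab}$ neighbours of type $b$.
- **(U2)** Between consecutive sites of a node of type $a$ lie $-C_{ba}$ sites of its neighbours of type $b$. They are placed symmetrically about the midpoint.
- **(U3)** Sites of adjacent nodes never have the same time.

In each case $\Gamma$ is the extended Dynkin diagram of a simply laced simple Lie algebra $\mathfrak g$, with root system $\Phi$. By (U1), a node $j$ of type $a$ has mark $n_j=n_a$.

The shift $u\mapsto u+p$ induces an automorphism $\sigma$ of $\Gamma$. Its class among the diagram automorphisms of $\mathfrak g$ is trivial for untwisted $X$, and has order $k$ for $X=Y^{(k)}$. Let $r_\sigma$ be the number of orbits of this class on the Dynkin diagram of $\mathfrak g$, and put
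$$h=|\Phi|/r_\sigma,\qquad \ell=hp/2. \tag{2.2}$$
Thus $h$ is the twisted Coxeter number of [24]. The values are listed below, together with a $\mathfrak g$-module $V$ and its Dynkin index $I(V)$.

| $X$ | $\Gamma$ | $h$ | $\ell$ | $\dim V$ | $I(V)$ |
|---|---|---|---|---|---|
| $D_{r+1}^{(2)}$ | $A_{2r-1}^{(1)}$ | $4r-2$ | $2r-1$ | $2r$ | 1 |
| $B_r^{(1)}$ | $D_{2r}^{(1)}$ | $4r-2$ | $2r-1$ | $4r$ | 2 |
| $C_r^{(1)}$ | $D_{r+2}^{(1)}$ | $2r+2$ | $r+1$ | $2r+4$ | 2 |
| $D_r^{(1)}$ | $D_r^{(1)}$ | $2r-2$ | $2r-2$ | $2r$ | 2 |
| $A_{2r-1}^{(2)}$ | $D_{r+1}^{(1)}$ | $2r+2$ | $r+1$ | $2r+2$ | 2 |
| $A_{2r}^{(2)}$ | $D_{2r+2}^{(1)}$ | $4r+4$ | $r+1$ | $4r+4$ | 2 |
| $D_4^{(3)}$ | $D_4^{(1)}$ | 12 | 4 | 8 | 2 |
| $G_2^{(1)}$ | $E_6^{(1)}$ | 12 | 4 | 27 | 6 |
| $E_6^{(2)}$ | $E_6^{(1)}$ | 18 | 9 | 27 | 6 |
| $E_6^{(1)}$ | $E_6^{(1)}$ | 12 | 12 | 27 | 6 |
| $F_4^{(1)}$ | $E_7^{(1)}$ | 18 | 9 | 56 | 12 |
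| $E_7^{(1)}$ | $E_7^{(1)}$ | 18 | 18 | 56 | 12 |
| $E_8^{(1)}$ | $E_8^{(1)}$ | 30 | 30 | 248 | 60 |

In the first seven rows $V$ is the vector representation. For untwisted $X$, the number $\ell$ is the dual Coxeter number.

## 3. Notation and Convention

Let $\hat{\mathfrak g}$ be the Kac–Moody algebra of $\Gamma$ [18]. It has generators $e_j,f_j$, simple roots $\alpha_j$, fundamental weights $\Lambda_j$, Weyl group $W$ and null root $\delta=\sum n_j\alpha_j$. We normalize the invariant form by $(\alpha_j,\alpha_j)=2$. The choice of a node of mark 1 identifies the derived algebra, modulo its centre, with $\mathcal L=\mathfrak g\otimes\mathbf C[\zeta^{\pm1}]$.

In the minimal Kac–Moody group [19] put
$$\dot s_j=e^{-e_j}e^{f_j}e^{-e_j},\qquad B_j(z)=e^{ze_j}\dot s_j,\qquad \Delta_j(g)=v_j^*gv_j .$$
Here $v_j$ is the highest weight vector of $L(\Lambda_j)$ and $v_j^*$ is its coordinate function.

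Fix a site $(a,v)$ and let $i$ be its node. List the sites at time $v$ or later in order of time, breaking ties by a fixed order of the types. Let the $k$-th site have node $i_k$, type $a_k$ and initial value $z_k$. Put
$$w_k=s_{i_1}\cdots s_{i_k},\qquad \dot w_k=\dot s_{i_1}\cdots\dot s_{i_k},\qquad \beta_k=w_{k-1}\alpha_{i_k},\qquad E_k=\mathrm{Ad}(\dot w_{k-1})e_{i_k}.$$
Then
$$B_{i_1}(z_1)\cdots B_{i_k}(z_k)=U_k\dot w_k,\qquad U_k=e^{z_1E_1}\cdots e^{z_kE_k}. \tag{3.1}$$
Let $K=K_m$ be the position of the $m$-th occurrence of $i$, and put
$$\Lambda^{(m)}=w_K\Lambda_i=\Lambda_i-\sum_{k\le K,\ i_k=i}\beta_k. \tag{3.2}$$

For a nontrivial irreducible finite-dimensional $\mathfrak g$-module $V$, let $\hat V=V\otimes\mathbf C[\zeta^{\pm1}]$, with a basis of weight vectors. Fix a real number $\kappa$. Let $H$ be spanned by the basis vectors whose weight $\mu$ satisfies $(\mu,\Lambda_i)\ge\kappa$, and let $H^c$ be spanned by the rest. Define $H_m$ in the same way with $\Lambda^{(m)}$ in place of $\Lambda_i$.

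Let $\mathcal R_m$ be the set of basis vectors in $H$ but not in $H_m$. Let $\mathcal C_m$ be the set of those in $H_m$ but not in $H$.

Let $\pi$ be the projection onto $H$ along $H^c$, and put $U=e^{z_1E_1}e^{z_2E_2}\cdots$. Our auxiliary functions are the entries of
$$\Pi=U^{-1}\pi U=\sum_{c_1,c_2,\ldots\ge0}\ \Big(\prod_k\frac{z_k^{c_k}}{c_k!}\Big)\ \cdots(-\mathrm{ad}\,E_2)^{c_2}(-\mathrm{ad}\,E_1)^{c_1}\,\pi . \tag{3.3}$$
They do not depend on $m$. By Lemma 4.6 below, each entry is a finite sum.

We speak of the *orthogonal case* when $n_a$ is odd, $\mathfrak g$ is of type $D$ or $E_8$, and $V$ is the module in the table. In this case we take $\kappa=n_a/2$, and if $n_a=1$ we use the node $i$ to define $\mathcal L$. The symmetric invariant form of $V$ then gives the form
$$\langle x\zeta^j,y\zeta^k\rangle=(x,y)\,\delta_{j+k,1}$$
on $\hat V$.

We write $\doteq$ for equality up to a nonzero constant factor. *Weighted degree* refers to $\deg T_1^{(b)}(u)=n_b^\vee$.

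## 4. Solutions

**Theorem 4.1** (*All types*). *Let $V$ be as in the table and put $N_a=I(V)/n_a$. For every $m\ge1$,*
$$T^{(a)}_m\big(v+(m-1)d_a\big)^{N_a}\doteq\det\big(\Pi_{xy}\big)_{x\in\mathcal R_m,\ y\in\mathcal C_m}. \tag{4.1}$$
*The matrix has order at most $N_am$. Its entries are polynomials in the initial values with no constant term, and their degrees are bounded in terms of $X$ alone. In the orthogonal case,*
$$T^{(a)}_m\big(v+(m-1)d_a\big)^{N_a/2}\doteq\mathrm{pf}\big(\langle x,\Pi y\rangle\big)_{x,y\in\mathcal C_m}. \tag{4.2}$$

These formulas determine the solution, because the monomial $\prod_{j=0}^{m-1}T_1^{(a)}(v+2jd_a)$ has coefficient 1 in it. The exponents $(N_0,N_1,\dots)$ are $(6,3,2)$ for $G_2^{(1)}$, $(12,6,4,3,6)$ for $F_4^{(1)}$, and $(6,3,2,3,6)$ for $E_6^{(2)}$. For $D_4^{(3)}$, (4.1) gives $T^{(1)}_m$ itself, and (4.2) gives $T^{(0)}_m$ and $T^{(2)}_m$ themselves.

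**Theorem 4.2** (*The $G_2^{(1)}$, $F_4^{(1)}$, $E_6^{(1)}$, $E_7^{(1)}$, $E_8^{(1)}$, $E_6^{(2)}$ cases*). *Let $A$ be a square matrix whose entries are polynomials in the initial values.*

1. *If $\det A\doteq T^{(0)}_m(u)$, then $A$ has corank at most 1 at every point.*
2. *If $A$ is skew-symmetric and $\mathrm{pf}A\doteq T_m^{(0)}(u)$, then $A$ has corank at most 2 at every point.*

If the entries have no constant term, then $A$ vanishes at the origin. It must then have order 1 or 2, so that $T^{(0)}_m(u)$, which has degree at least $m$, is itself an entry up to a constant. Combining this with Theorem 4.1 and [1] gives the following.

**Corollary 4.3.** *The solution has the second property of Section 1, at all nodes, if and only if $X$ is classical or $X=D_4^{(3)}$.*

**Theorem 4.4** (*Truncation*).

1. *Suppose that all $T_1^{(b)}(u)$ have period $Pp$, where $P$ is a positive integer. Then $T^{(a)}_m(u)=0$ for all $m>Pt_a\ell$.*
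2. *For constant initial values $Q_1^{(b)}$, write $T_m^{(a)}(u)=Q^{(a)}_m$. Then $Q^{(a)}_m=0$ for $m>t_a\ell$. There is a nonzero polynomial $F$ in the $Q_1^{(b)}$ such that*
$$Q^{(a)}_{t_a\ell}\doteq F^{\,n_a}\qquad(0\le a\le r).$$
*Every irreducible factor of $F$ over $\mathbf C$ has a nonzero linear part, so its weighted degree is one of the $n_b^\vee$.*

**Remark 1.** For $G_2^{(1)}$ put $(x,y,w)=(Q_1^{(0)},Q_1^{(1)},Q_1^{(2)})$. The recursion gives
$$F=Q^{(0)}_4=(x^2+xw-w^2)(x^2-xw+w^2-2y),$$
whose first factor splits over $\mathbf Q(\sqrt5)$. At $(x,y,w)=(1,2,1)$ we have $F=-3$, and the sequences beginning at $m=0$ are
$$\begin{aligned}
Q^{(0)}&:\ 1,\ 1,\ -1,\ -6,\ -3,\ 0,\\
Q^{(1)}&:\ 1,\ 2,\ 7,\ 33,\ 9,\ 0,\\
Q^{(2)}&:\ 1,\ 1,\ -1,\ -3,\ -1,\ 9,\ 17,\ -6,\ -93,\ -171,\ 72,\ 27,\ -27,\ 0.
\end{aligned}$$

**Remark 2.** For $A_r^{(1)}$, the formula of [1] gives $Q^{(a)}_m=\det(Q_1^{(a+j-k)})_{1\le j,k\le m}$, with upper indices taken modulo $r+1$. This is the circulant determinant for $m=r+1$, and it vanishes for $m>r+1$. Hence part 2 holds with $\ell=r+1$. The corresponding remark in [1] places the vanishing one step too early.

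**Remark 3.** Truncation characterizes affine type. Suppose that $C$ is indecomposable, of finite or indefinite type, and that (2.1) is defined for it. By [18, Theorem 4.3] there are real numbers $c_b$ with $\sum_bc_bC_{ba}>0$ for all $a$. Give $Q_1^{(b)}$ the degree $c_b$. Induction on $(m-1)d_a$ shows that the top part of $Q^{(a)}_m$ is $(Q_1^{(a)})^m$. So no $Q_m^{(a)}$ vanishes identically.

The proofs use the following lemmas. For an interval $J$ of times, let $g(J)$ be the product of the factors $B_j(z)$ over the sites in $J$, in order of time. By (U3), simultaneous factors commute.

**Lemma 4.5.** *The function attached by (2.1) to the string of sites of a node $j$ in $J$ is $\Delta_j(g(J))$. The product of the initial values on this string has coefficient 1 in it.*

From now on we measure time from $v-p/4$, in units of $p/4$, and rescale $p$ and the $d_a$ accordingly. The times $u_k$ of the listed sites are then positive odd integers, and the relation $t_a\ell=hp/2d_a$ is unaffected. For $u\ge0$ different from all $u_k$, let $w(u)$ be the product of the $s_{i_k}$ with $u_k<u$.

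**Lemma 4.6.** *There are integer-valued linear functions $\partial,\theta$ on the root lattice of $\hat{\mathfrak g}$ such that*
$$\partial(\beta_k)=n^\vee_{a_k},\qquad\theta(\beta_k)=u_kn^\vee_{a_k},\qquad\partial(\delta)=0 .$$
*The function $\theta-u\partial$ is positive on every $w(u)\alpha_j$. In particular $\theta$ is positive on positive roots, and the word $i_1i_2\cdots$ is reduced.*

*Put $\nu=\theta(\delta)$, and define $\omega$ in the Cartan subalgebra $\mathfrak h$ of $\mathfrak g$ by $(\beta,\omega)=\partial(\beta)$. Then*
$$\frac{(\omega,\omega)}{\nu}=\frac{n_a^\vee}{2d_an_a}. \tag{4.3}$$

Geometrically, the word records the walls crossed by a straight line in the affine Weyl arrangement. For simply laced $X$, the function $\partial$ is the defect of [23], up to normalization.

**Lemma 4.7.** *Formula (4.1) holds for every nontrivial irreducible $V$ and every $\kappa$. It remains true if $U$ is replaced in (3.3) by any $U_k$ with $k\ge K_m$.*

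**Lemma 4.8.** *In the cases of Theorem 4.2, the common zeros of $T_m^{(0)}(u)$ and its first derivatives with respect to the initial values form a set of codimension at least 7.*

## 5. Proofs

### 5.1. Proofs of Lemmas 4.5 and 4.6

We use the following standard fact. Let $x$ be a highest weight vector in an integrable module, with $[e_j,f_j]x=c_jx$. Let $\xi$ be a functional that vanishes on the images of all $f_j$ and has $\xi(x)=1$. Then
$$\xi(gx)=\prod_j\Delta_j(g)^{c_j}. \tag{5.1}$$
Indeed, both sides equal the top matrix element of $g$ in $L(\sum c_j\Lambda_j)$.

*Proof of Lemma 4.5.* Put $v_j'=f_jv_j$, with coordinate function $v_j'^*$. Then
$$B_j(z)v_j=zv_j+v_j',\qquad v_j^*B_j(z)=zv_j^*-v_j'^*,$$
while $B_{j'}(z)$ fixes $v_j$ and $v_j^*$ for $j'\ne j$. So $\Delta_j(g(J))$ depends only on the string of $j$ in $J$. It equals 1 for the empty string and $z$ for a string with one term. The assertion about the coefficient follows from $e_j\dot s_jv_j=v_j$.

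Let $B=B_j(z)$ and $B'=B_j(z')$. Direct expansion gives
$$\Delta_j(Bg)\Delta_j(gB')-\Delta_j(BgB')\Delta_j(g)=(v_j^*gv_j)(v_j'^*gv_j')-(v_j^*gv_j')(v_j'^*gv_j).$$
The vector $v_j\wedge v_j'$ is a highest weight vector of weight $2\Lambda_j-\alpha_j$. By (5.1), the right side equals $\prod_{j'\sim j}\Delta_{j'}(g)$.

Take $B$ and $B'$ at the sites of $j$ with times $u\mp md_a$, and let $g$ be the product over the open interval between them. The identity becomes (2.1). All these polynomials are nonzero, so they form the unique solution of the recursion. ∎

*Proof of Lemma 4.6.* Let $k$ be the first site of the node $j$ after time $u$. Following $w_l\alpha_j$ as $l$ increases gives
$$w(u)\alpha_j=\beta_k-\sum_{u<u_l<u_k,\ i_l\sim j}\beta_l. \tag{5.2}$$
In particular, if $k'<k$ are consecutive sites of $j$, then
$$\beta_{k'}+\beta_k=\sum_{k'<l<k,\ i_l\sim j}\beta_l. \tag{5.3}$$

Define $\partial(\alpha_j)$ and $\theta(\alpha_j)$ by substituting the required values in (5.2) at $u=0$. By (U2) and the definition of the dual marks, the required values satisfy (5.3). They therefore hold for all $\beta_k$, by induction on $k$.

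Let $j$ have type $b$. By (5.2),
$$(\theta-u\partial)(w(u)\alpha_j)=n_b^\vee(u_k-u)-\sum_l n^\vee_{a_l}\max(u_l-u,0),$$
where $l$ runs over the sites of the neighbours of $j$ in $(u_k-2d_b,u_k)$. On $[u_k-2d_b,u_k]$ this function of $u$ is concave. It vanishes at both ends by (U2), and it is positive just to the left of $u_k$. Hence it is positive in the interior.

These values are also bounded. Since $\delta=\sum n_jw(u)\alpha_j$, the number $(\theta-u\partial)(\delta)$ is bounded in $u$, so $\partial(\delta)=0$. All $\beta_k$ are positive roots because $\theta(\beta_k)>0$. Thus the word is reduced.

To prove (4.3), regard $(\theta-u\partial)/\nu$ as a weight of level 1, modulo $\delta$. By positivity it is a convex combination of the weights $w(u)\Lambda_j/n_j$. Their mutual differences have level 0, so they range over a finite set modulo $\delta$. Thus $(\theta-u\partial)/\nu-w(u)\Lambda_i/n_a$ is bounded. Pair it with $\omega$, use (3.2), divide by $u$, and let $u\to\infty$. This gives (4.3). ∎

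### 5.2. Proofs of Lemma 4.7 and Theorem 4.1

*Proof of Lemma 4.7.* Consider the semi-infinite wedge space of $\hat V$ based on $H$. The $e_j$ and $f_j$ act on it as derivations, and this makes it an integrable module of the derived algebra of $\hat{\mathfrak g}$ [12]. The vector $|H\rangle$ is killed by all $e_j$, and by $f_j$ for $j\ne i$. Its weight is therefore $N\Lambda_i$ for some $N$.

The level $Nn_a$ does not depend on $\kappa$, since the centre acts by zero on $\hat V$. To compute it, decompose $\hat V$ into irreducible modules for the $\mathfrak{sl}_2$ of the node $i$. A summand of dimension $l$ that meets $H$ in dimension $c$ contributes $c(l-c)$ to $N$.

Multiplication by $\zeta$ raises $(\mu,\Lambda_i)$ by $n_a$. So when the threshold runs through $\kappa,\dots,\kappa+n_a-1$, each summand, taken modulo powers of $\zeta$, is cut exactly once in each possible place. Hence
$$n_aN=\sum_{\text{summands}}\frac{l(l^2-1)}6=I(V).$$

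By (5.1), (3.1) and Lemma 4.5,
$$T^{(a)}_m\big(v+(m-1)d_a\big)^N=\langle H|U_K\dot w_K|H\rangle\doteq\langle H|U_K|H_m\rangle. \tag{5.4}$$
For $k>K$ the root $w_K^{-1}\beta_k$ is positive, so $E_k$ kills $|H_m\rangle$. We may therefore replace $U_K$ by any later $U_k$.

The right side of (5.4) is the determinant of $\pi U_k:H_m\to H$. It is an ordinary finite determinant after dividing by a subspace of $H\cap H_m$ defined by a large threshold. The operator $U_k$ preserves $H$ and is unipotent, so we may use $U_k^{-1}\pi U_k$ instead. This map is the identity on $H\cap H_m$. Its determinant is therefore, up to sign, its minor with rows $\mathcal R_m$ and columns $\mathcal C_m$.

A monomial $\prod z_k^{c_k}$ can occur in $\Pi_{xy}$ only if
$$\mathrm{wt}\,x-\mathrm{wt}\,y=\sum_k c_k\beta_k. \tag{5.5}$$
Since $\theta(\beta_k)\to\infty$, only finitely many monomials qualify. The entries thus stabilize as $k\to\infty$. ∎

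*Proof of Theorem 4.1.* By (5.5), $\Pi_{xy}$ is homogeneous of weighted degree $\partial(\mathrm{wt}\,x-\mathrm{wt}\,y)$. This takes finitely many values because $\partial(\delta)=0$. Up to a shift of time there are only finitely many starting sites, so the bound depends only on $X$. At $z=0$ we have $\Pi=\pi$, which is diagonal. Since $\mathcal R_m\cap\mathcal C_m=\emptyset$, the entries have no constant term.

The operator $\dot s_j$ preserves $H$ for $j\neq i$. In each $\mathfrak{sl}_2$-summand, $\dot s_i$ exchanges $\min(c,l-c)\le c(l-c)$ dimensions of $H$ for dimensions of $H^c$. Hence $|\mathcal R_m|=|\mathcal C_m|\le N_am$.

In the orthogonal case the form pairs the weights $\mu$ and $\delta-\mu$. The numbers $(\mu,\Lambda_i)$ are integers and $n_a$ is odd, so exactly one of these two weights occurs in $H$. The same holds for $H_m$. Hence $H$ and $H^c$ are isotropic, and $\mathcal R_m$ and $\mathcal C_m$ span dual spaces.

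For $x,y\in H^c$, the vectors $(1-\Pi)x$ and $(1-\Pi)y$ lie in the isotropic space $U^{-1}H^c$. Here we may use $U_k$ with $k$ large in place of $U$. It follows that $\langle\Pi x,y\rangle+\langle x,\Pi y\rangle=0$. So the matrix in (4.2) is skew-symmetric, and its determinant is a nonzero multiple of that in (4.1). Taking square roots gives (4.2). ∎

### 5.3. Proofs of Lemma 4.8 and Theorem 4.2

*Proof of Lemma 4.8.* Take $a=0$. In all six cases $i$ is the end of an arm $i,i',i'',\dots$ of $\Gamma$, where $i'$ has only the neighbours $i$ and $i''$. Write
$$g(z)=B_{i_1}(z_1)\cdots B_{i_K}(z_K),\qquad T(z)=\Delta_i(g(z)).$$
By the Birkhoff decomposition [19], $g(z)\in B_-yB_+$ for a unique $y\in W$. Let $l(y)$ denote its length.

(a) *The set of $z$ belonging to a given $y$ has codimension at least $l(y)$.* This is Deodhar's count [20]. As $z_k$ varies, the cosets $gB_j(z_k)B_+$ are distinct points of the projective line $gP_j/B_+$, where $P_j$ is the minimal parabolic subgroup. This line meets two Birkhoff cells, whose lengths differ by one, and exactly one of its points lies in the longer one. So each factor raises the length by at most one, and does so for at most one value of $z_k$. Induction on the number of factors proves (a).

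(b) *If $l(y)\le6$, then $\Lambda_i-y\Lambda_i$ is zero or has the form $y'\alpha_i$ with $y'\Lambda_i=\Lambda_i$.* Since $\Gamma$ has at least seven nodes, $y$ lies in a finite parabolic subgroup. Apply its reflections to $\Lambda_i$ one at a time, and let $\beta$ be $\Lambda_i$ minus the current weight.

The first $s_i$ gives $\beta=\alpha_i$. A reflection $s_j$ with $j\ne i$ replaces $\beta$ by $s_j\beta$, which raises the height by at most one. A later $s_i$ adds $(1-(\beta,\alpha_i))\alpha_i$. The assertion therefore persists unless $s_i$ is applied to a root $\beta$ of height at most 5 with $(\beta,\alpha_i)\le0$.

Let $1,c',c''$ be the coefficients of $\alpha_i,\alpha_{i'},\alpha_{i''}$ in such a root. The last inequality gives $c'\ge2$. Then $(\beta,\alpha_{i'})\le1$ gives $c''\ge2c'-2\ge2$. Hence $\beta=\alpha_i+2\alpha_{i'}+2\alpha_{i''}$, which is not a root. This proves (b).

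(c) *If $T=0$ and $dT=0$ at $z$, then $l(y)\ge7$.* Put $\chi(Z)=v_i^*Zg(z)v_i$ for $Z\in\hat{\mathfrak g}$. Since $T=0$, it vanishes on $\mathfrak b_-$.

For $Z\in\mathfrak b_+$, the element $\mathrm{Ad}\,B_j(z_k)^{-1}Z$ lies in $\mathfrak b_+\oplus\mathbf Cf_j$, and $\mathrm{Ad}\,B_j(z_k)^{-1}e_j=-f_j$. Moving $Z$ through the factors one at a time therefore gives
$$Zg=\sum_kc_k\frac{\partial g}{\partial z_k}+gZ',\qquad c_k\in\mathbf C,\quad Z'\in\mathfrak b_+ .$$
Thus $\chi$ also vanishes on $\mathfrak b_+$. It follows that $v_i^*\hat{\mathfrak g}\,\dot yv_i=0$.

Suppose that $l(y)\le6$. Since $T=0$, we have $y\Lambda_i\ne\Lambda_i$. By (b), $y\Lambda_i=y's_i\Lambda_i$ with $y'\Lambda_i=\Lambda_i$. Then $\mathrm{Ad}(\dot y')e_i$ maps $\dot yv_i$ to a nonzero multiple of $v_i$, a contradiction.

The lemma follows from (a) and (c). ∎

*Proof of Theorem 4.2.* The square matrices of corank at least 2 form an irreducible variety of codimension 4, on which $\det$ and its differential vanish. The preimage of this variety under the polynomial map $A$ is either empty or of codimension at most 4. If it were nonempty, it would contradict Lemma 4.8.

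The skew-symmetric matrices of even order and corank at least 4 have codimension 6. On them $\mathrm{pf}$ and its differential vanish, so the same argument applies. ∎

### 5.4. Proof of Theorem 4.4

For periodic data the infinite product $U$ is a rational function of $\zeta$. We count its poles and compare their number with $m$.

**Step 1: the period automorphism.** Let $\hat\sigma$ be the automorphism of $\mathcal L$ with $e_j\mapsto e_{\sigma j}$ and $f_j\mapsto f_{\sigma j}$. It preserves the centroid $\mathbf C[\zeta^{\pm1}]$ and fixes $\delta$, so it multiplies $\zeta$ by a constant. We claim that this constant is 1.

Nodes in one $\sigma$-orbit are not adjacent, so the product of the $\dot s_j$ over an orbit commutes with $\hat\sigma$. By induction on height, such products carry any $\sigma$-fixed positive real root to a $\sigma$-fixed simple root. Hence $\hat\sigma$ acts trivially on the corresponding root space. A node $j$ of a type $b$ with $2d_b=p$ is fixed by $\sigma$. Comparing the roots $\alpha_j$ and $\alpha_j+\delta$ proves the claim.

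Each period $p$ contains one site of each type. So $\tau=\mathrm{Ad}(\dot w_{r+1})\hat\sigma$ is $\mathbf C[\zeta^{\pm1}]$-linear and satisfies
$$\tau E_k=E_{k+r+1},\qquad\partial\circ\tau=\partial,\qquad\theta\circ\tau=\theta+p\partial .$$

Embed $\mathcal L$ in $\mathfrak g\otimes\mathbf C[s^{\pm1}]$ by giving the root space of $\beta$ the $s$-degree $\theta(\beta)$. Thus $\zeta=s^\nu$, and
$$\tau=s^{p\omega}\tau_0,$$
where $\tau_0$ is a constant automorphism of $\mathfrak g$ fixing $\omega$. It preserves $\mathfrak h$, so it is semisimple. Its outer class is that of $\sigma$.

Write $\mathfrak g=\mathfrak u^-\oplus\mathfrak l\oplus\mathfrak u$ according to the sign of the eigenvalue of $\mathrm{ad}\,\omega$. Suppose that the data have period $q=Pp$, and put
$$\varphi=\tau^P=s^{q\omega}\varphi_0,\qquad U_*=U_{P(r+1)}.$$
The equation
$$\gamma=U_*\,\varphi(\gamma) \tag{5.6}$$
has a unique solution $\gamma\in\exp(\mathfrak u\otimes\mathbf C(\zeta))$. This follows by induction on the $\omega$-degree, since $1-\varphi$ is invertible on each graded piece over $\mathbf C(\zeta)$. By uniqueness, the expansions of $\gamma$ are
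$$\gamma=U\ \text{ at }\zeta=0,\qquad\gamma=\varphi^{-1}(U_*^{-1})\,\varphi^{-2}(U_*^{-1})\cdots\ \text{ at }\zeta=\infty. \tag{5.7}$$
The first involves only positive roots. The second involves only negative roots, as the values of $\theta$ show. In particular, in the variable $s$, we have $\gamma\to1$ both at $0$ and at $\infty$.

**Step 2: the poles of $\gamma$.** A semisimple automorphism of a reductive Lie algebra preserves a Borel subalgebra and a Cartan subalgebra of it [21, Theorem 7.5]. Apply this to $\varphi_0$ on $\mathfrak l$, and add $\mathfrak u$. We obtain a Cartan subalgebra $\mathfrak h'\ni\omega$ and a positive system $\Phi^+$, both $\varphi_0$-stable, for which $\omega$ is dominant. Roots and weights in this step refer to $\mathfrak h'$.

Let $\mathfrak a$ be the fixed space of $\varphi_0$ in $\mathfrak h'$, and let $o(\alpha)$ be the size of the orbit of a root $\alpha$. Since $\mathfrak g$ is not of type $A_{2n}$, the roots in an orbit are mutually orthogonal.

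Fix $s_0\in\mathbf C^\times$, and let $\mathfrak m$ be the fixed algebra of $c=s_0^{q\omega}\varphi_0$. It is reductive, with Cartan subalgebra $\mathfrak a$. Call an orbit of roots *resonant* if the sum of its root spaces contains a nonzero $c$-fixed vector. The roots of $\mathfrak m$ correspond to the resonant orbits, and each coroot is the sum of the roots in the orbit.

Let $\eta(s_0)$ be the sum of the roots of $\mathfrak u$ whose orbits are resonant at $s_0$. The orbit of a root $\alpha$ of $\mathfrak u$ is resonant for exactly $o(\alpha)q(\alpha,\omega)$ values of $s_0$. Therefore
$$\sum_{s_0}\eta(s_0)=q\sum_{\alpha\in\Phi^+}o(\alpha)(\alpha,\omega)\alpha=qh'\omega,\qquad h'=\frac{|\Phi|}{\dim\mathfrak a}. \tag{5.8}$$
For the second equality, consider the operator $\xi\mapsto\sum_{\alpha\in\Phi^+} o(\alpha)(\alpha,\xi)\alpha$ on $\mathfrak a$. It commutes with the fixed Weyl group, which acts irreducibly, so it is a scalar. Its trace is $|\Phi|$, because the projection of $\alpha$ to $\mathfrak a$ has squared length $2/o(\alpha)$. Note that $h'\le h$, with equality for $P=1$.

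Put $s=s_0e^{\varepsilon/q}$ and $\mathcal O=\mathbf C[[\varepsilon]]$. The map $1-\varphi$ is invertible on $(1-c)\mathfrak u\otimes\mathcal O$. By induction on the $\omega$-degree, we find $\gamma_0\in\exp(\mathfrak u\otimes\mathcal O)$ such that
$$U'=\gamma_0^{-1}U_*\varphi(\gamma_0)\in\exp((\mathfrak u\cap\mathfrak m)\otimes\mathcal O).$$
Write $U'e^{\varepsilon\omega}=\exp(\varepsilon\omega+Y)$, where $Y\in(\mathfrak u\cap\mathfrak m)\otimes\mathcal O$. By (5.6), $\gamma=\gamma_0\gamma_1$, where $\gamma_1$ is the unique solution in $\exp((\mathfrak u\cap\mathfrak m)\otimes\mathbf C((\varepsilon)))$ of
$$\mathrm{Ad}\,\gamma_1(\varepsilon\omega)=\varepsilon\omega+Y.$$

Let $\rho$ be half the sum of the positive coroots of $\mathfrak m$. Then $\mathrm{Ad}\,\varepsilon^\rho(Y)=\varepsilon Y'$ with $Y'$ regular at $\varepsilon=0$. The value $e=Y'(0)$ is the part of $Y(0)$ in the simple root spaces of $\mathfrak m$. The element $\gamma'=\varepsilon^\rho\gamma_1\varepsilon^{-\rho}$ satisfies $\mathrm{Ad}\,\gamma'(\omega)=\omega+Y'$. It is regular at $\varepsilon=0$, since $\mathrm{ad}\,\omega$ is invertible on $\mathfrak u$.

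Let $x_\lambda$ be the lowest weight vector of the irreducible $\mathfrak g$-module with lowest weight $-\lambda$. Then
$$\gamma_1x_\lambda=\sum_{j=0}^{(\lambda,2\rho)}\varepsilon^{-j}(\gamma'x_\lambda)_j ,$$
where $(\cdot)_j$ denotes the component whose $\rho$-degree exceeds that of $x_\lambda$ by $j$. We draw two conclusions.

**(P1)** If $\lambda$ is a multiple of $\omega$, then $\gamma x_\lambda$ has a pole of order at most $(\lambda,2\rho)=(\lambda,\eta(s_0))$ at $s_0$.

**(P2)** Suppose that $\mathfrak l^{\varphi_0}=\mathfrak a$ and that all simple root coordinates of $Y(0)$ are nonzero. Then, for every dominant $\lambda$, the order of the pole is exactly $(\lambda,\eta(s_0))$.

For (P2) we have $2\rho=\eta(s_0)$, and we use an argument of Kostant [22]. In the group of $\mathfrak m$, write $\gamma'(0)=n\dot yb$ with $n$ lower unipotent and $b$ in the negative Borel subgroup. The element $\mathrm{Ad}\,n^{-1}(\omega+e)$ lies both in $e+\mathfrak b^-_{\mathfrak m}$ and in $\mathrm{Ad}\,\dot y(\mathfrak b_{\mathfrak m}^-)$. So $y^{-1}$ makes every simple root negative, and $y$ is the longest element. Hence the top component of $\gamma'(0)x_\lambda$ is nonzero, which proves (P2).

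**Step 3: vanishing.** Choose $k_0>0$ such that $\lambda=k_0\omega$ is an integral weight. Let $V$ be the irreducible module with lowest weight $-\lambda$. The vector $x_\lambda$ spans the lowest eigenspace of $\omega$, so it is also a weight vector for $\mathfrak h$. Let $\mu_0$ be its weight in $\hat V$.

Let $D(\zeta)$ be the least common denominator of $\gamma x_\lambda$ on $\mathbf C^\times$, with $D(0)=1$. Then $\psi=D\gamma x_\lambda$ is a nonzero element of $\hat V$. By (P1), (5.8) and (4.3),
$$n_a\deg D\le\frac{n_a\,qh\,k_0(\omega,\omega)}{\nu}=k_0n_a^\vee\,Pt_a\ell. \tag{5.9}$$

Take $\kappa=(\mu_0,\Lambda^{(m)})$. By (3.2),
$$\kappa=(\mu_0,\Lambda_i)+k_0n_a^\vee m.$$
The expansion at $\zeta=0$ gives
$$U_K^{-1}\psi=D(\zeta)\prod_{k>K}e^{z_kE_k}\,x_\lambda.$$
This vector lies in $H_m$, because $(\beta_k,\Lambda^{(m)})\ge0$ for $k>K$.

The expansion at $\zeta=\infty$ shows that every weight $\mu$ of $\psi$ satisfies
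$$(\mu,\Lambda_i)\le(\mu_0,\Lambda_i)+n_a\deg D.$$
If $m>Pt_a\ell$, then (5.9) gives $\psi\in H^c$. Thus $\pi U_K:H_m\to H$ has the nonzero vector $U_K^{-1}\psi$ in its kernel. By Lemma 4.7, $T_m^{(a)}=0$. This proves part 1, and with $P=1$ it proves the vanishing in part 2.

**Step 4: (P2) applies to generic constant data.** Now let $P=1$, so that $z_1,\dots,z_{r+1}$ are the variables $Q_1^{(b)}$.

We first show that $\mathfrak l^{\tau_0}=\mathfrak a$. An element of $\mathfrak h^{\tau_0}$ is a linear function on the root lattice whose value at $\beta_k$ depends only on $a_k$. By (5.3) these values are proportional to the dual marks. The $\beta_k$ span the root lattice by (5.2), so $\mathfrak h^{\tau_0}=\mathbf C\omega$.

Let $\vartheta$ be the automorphism of $\mathfrak g$ that multiplies the $\mathfrak h$-root space of $\alpha$ by $\exp(2\pi\sqrt{-1}\,\theta(\alpha)/\nu)$. Its fixed algebra is $\mathfrak h$, because $\theta$ vanishes on no affine root. It commutes with $\tau_0$ on $\mathfrak l$, because $\tau$ preserves $\theta$ where $\partial=0$.

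Hence the $\vartheta$-fixed part of $\mathfrak l^{\tau_0}$ is the central line $\mathbf C\omega$. So $\vartheta$ has no nonzero fixed vector in the derived algebra of $\mathfrak l^{\tau_0}$. But a semisimple automorphism of a nonzero semisimple Lie algebra fixes the sum of the positive coroots of an invariant Borel subalgebra. The derived algebra is therefore zero, and $\mathfrak l^{\tau_0}=\mathfrak a$.

Next, every affine root $\beta$ with $\partial(\beta)>0$ is a $\tau$-translate of one of $\beta_1,\dots,\beta_{r+1}$. Indeed, a suitable translate satisfies $0<\theta(\beta)<p\,\partial(\beta)$. By Lemma 4.6 it is then positive and is made negative by $w_{r+1}^{-1}$.

It follows that the vectors $c^jE_k(s_0)$, with $j\in\mathbf Z$ and $k\le r+1$, span $\mathfrak u$. So the projections of $E_1(s_0),\dots,E_{r+1}(s_0)$ along $(1-c)\mathfrak u$ span $\mathfrak u\cap\mathfrak m$.

By its construction, $Y(0)$ has coordinates that are weighted homogeneous polynomials in the $z_k$. Its linear part is the projection of $\sum z_kE_k(s_0)$. Thus each simple root coordinate of $Y(0)$ has a nonzero linear part, and so is irreducible. Only finitely many $s_0$ have $\mathfrak u\cap\mathfrak m\neq0$. Let $\mathcal F$ be the finite set of all these coordinates.

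**Step 5: nonvanishing.** Suppose that no member of $\mathcal F$ vanishes at $z$. Let $G$ be the simply connected group of $\mathfrak g$, and let $N^-$ be the negative unipotent subgroup for $\Phi^+$. By (P2), the Iwasawa decomposition of $\gamma$ at each $s_0$ is
$$\gamma\in G(\mathcal O)\,\varepsilon^{\eta(s_0)}\,N^-\big(\mathbf C((\varepsilon))\big). \tag{5.10}$$

Let $g=g((0,hp))$. By (3.1) and (5.6),
$$\mathrm{Ad}\,g\circ\hat\sigma^h=\mathrm{Ad}\,\gamma\circ\tau^h\circ\mathrm{Ad}\,\gamma^{-1}.$$
Suppose that $g\notin B_-B_+$. By the Birkhoff decomposition, this operator maps some nonzero $Z_0\in\mathfrak n_+$ into $\mathfrak n_-$. Here $\mathfrak n_\pm\subset s^{\pm1}\mathfrak g[s^{\pm1}]$ are the positive and negative parts of $\mathcal L$.

Put $Z=\mathrm{Ad}\,\gamma^{-1}Z_0$, a rational function of $s$. Let $\alpha$ be a maximal $\mathfrak h'$-weight for which the component $Z_\alpha$ is nonzero. Its orders of vanishing satisfy the following bounds.

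- At $s=0$ the order is at least $1$, by (5.7).
- At $s=\infty$ it is at least $hp(\alpha,\omega)$, because $\tau^hZ=s^{hp\omega}\tau_0^hZ$ is bounded there.
- At $s_0\in\mathbf C^\times$ it is at least $-(\alpha,\eta(s_0))$. This follows from (5.10), since $N^-$ does not change a component of maximal weight.

By (5.8) these orders add up to at least 1, which is impossible for a nonzero rational function. Hence $g\in B_-B_+$, and all $\Delta_j(g)$ are nonzero.

The interval $(0,hp)$ contains $hp/2d_b=t_b\ell$ sites of each node of type $b$. By Lemma 4.5, $Q^{(b)}_{t_b\ell}(z)\ne0$ for all $b$. So these polynomials are nonzero, and by the Nullstellensatz their irreducible factors belong to $\mathcal F$, up to constants.

Finally, (2.1) at $m=t_a\ell$ becomes
$$\big(Q^{(a)}_{t_a\ell}\big)^2=\prod_{b\sim a}\big(Q^{(b)}_{t_b\ell}\big)^{-C_{ab}}.$$
The multiplicities of any irreducible factor therefore form a null vector of $C$, and so are an integer multiple of $(n_a)$. This gives $Q^{(a)}_{t_a\ell}\doteq F^{n_a}$ and completes the proof. ∎

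## 6. Summary and Discussion

We have given one determinant formula for the discretized affine Toda field equation that is valid in every affine type, including the seven left open in [1]. It expresses a fixed power of the solution. A formula of the same kind for the solution itself exists exactly when the unfolded diagram is of type $A$ or $D$.

We have also shown that periodic initial values force the solution to terminate. For constant initial values it terminates exactly at the level $\ell$ of (2.2). For $E_8^{(1)}$, for instance, the last function $Q_{30}^{(0)}$ has weighted degree 30 and splits into factors of weighted degree at most 6.

Some questions remain. We do not claim that the exponents in Theorem 4.1 are the smallest possible. Theorem 4.2 concerns only the node 0, and it does not exclude expressions whose matrices have constant terms and corank at most one. For $P>1$ the bound in Theorem 4.4 need not be sharp.

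Our degree bound rests on the fact that $\partial$ is bounded on the weights of $\hat V$, which is special to affine type. Indefinite types would need another method. It would also be interesting to interpret the level $\ell$ and the factors of $F$ through the Kirillov–Reshetikhin modules of quantum toroidal algebras [4].

## References

[1] Z. Tsuboi, J. Phys. Soc. Jpn. **66** (1997) 3391; solv-int/9610011.

[2] A. Kuniba, T. Nakanishi and J. Suzuki, Int. J. Mod. Phys. A **9** (1994) 5215.

[3] A. Kuniba, S. Nakamura and R. Hirota, J. Phys. A **29** (1996) 1759; hep-th/9509039.

[4] D. Hernandez, Proc. London Math. Soc. **95** (2007) 567; math/0504269.

[5] A. Kuniba, T. Nakanishi and J. Suzuki, SIGMA **5** (2009) 108; arXiv:0909.4618.

[6] P. Di Francesco and R. Kedem, Lett. Math. Phys. **89** (2009) 183; arXiv:0803.0362.

[7] S. Fomin and A. Zelevinsky, J. Amer. Math. Soc. **12** (1999) 335.

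[8] H. Williams, Adv. Math. **247** (2013) 1; arXiv:1210.2533.

[9] C. Geiss, B. Leclerc and J. Schröer, Adv. Math. **228** (2011) 329; arXiv:1001.3545.

[10] Y. Bi, *Generalized minors, F-polynomials and q-characters of Kirillov–Reshetikhin modules*, arXiv:2612.26077.

[11] R. Fujita and S.-j. Oh, Commun. Math. Phys. **384** (2021) 1351.

[12] V. G. Kac and D. H. Peterson, Proc. Natl. Acad. Sci. USA **78** (1981) 3308.

[13] M. Cafasso and C.-Z. Wu, *Tau functions and the limit of block Toeplitz determinants*, arXiv:1404.5149.

[14] M. Bertola, F. Del Monte and J. Harnad, *Fredholm Pfaffian τ-functions for orthogonal isospectral and isomonodromic systems*, arXiv:2112.12666.

[15] J. von zur Gathen, Linear Algebra Appl. **96** (1987) 87.

[16] M. Glick, J. Geom. Phys. **87** (2015) 161; arXiv:1312.6881.

[17] S. Mohrdieck, *A Steinberg cross-section for non-connected affine Kac–Moody groups*, math/0401203.

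[18] V. G. Kac, *Infinite Dimensional Lie Algebras*, 3rd ed. (Cambridge University Press, 1990).

[19] S. Kumar, *Kac–Moody Groups, their Flag Varieties and Representation Theory* (Birkhäuser, 2002).

[20] V. V. Deodhar, Invent. Math. **79** (1985) 499.

[21] R. Steinberg, *Endomorphisms of Linear Algebraic Groups*, Mem. Amer. Math. Soc. **80** (1968).

[22] B. Kostant, Adv. Math. **34** (1979) 195.

[23] V. Dlab and C. M. Ringel, *Indecomposable Representations of Graphs and Algebras*, Mem. Amer. Math. Soc. **173** (1976).

[24] T. A. Springer, Invent. Math. **25** (1974) 159.
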